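# Perimeter law for parity order in 2D fermionic Mott insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Mott insulators of the two-dimensional Fermi-Hubbard model carry a nonlocal order that is visible in parity-projected, spin-insensitive images. At any repulsion $U>0$, a charge gap implies that the expected product of the site parities over an arbitrary region decays no faster than exponentially in its perimeter. Nothing is assumed about the spin excitations, which may be gapless. For $U\ge 20t$ the result is unconditional, and for rectangles we show that the decay rate per boundary bond is of order $t^2/U^2$, up to a factor $\ln(U/t)$. We also bound the thermal corrections.

---

A Mott insulator need not break any symmetry, so no local order parameter separates it from a metal. Empty and doubly occupied sites occur in both. What is expected to distinguish the insulator is that these defects stay bound in neutral pairs, a property that concerns many sites at once.

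Quantum gas microscopes give access to such properties. Cheuk et al. imaged metallic, Mott-insulating and band-insulating samples of $^{40}$K site by site [1], and Greif et al. did so with $^6$Li [2]. Later experiments reached antiferromagnetic order across the sample and much lower temperatures [3,4]. The images of Ref. [1] record the parity of each site, and the Mott region was identified from the single-site mean and variance. These quantities measure how many defects there are, but not whether they are bound.

The product of the parities over a region does test binding, because it is unaffected by pairs that do not straddle the boundary. This parity order was introduced for bosonic chains [5], observed there [6], and extended to the Hubbard chain [7]. In two dimensions (2D), duality arguments for bosons predict a perimeter law in the insulator [8]. Suitably normalized "brane" parities were then proposed as order parameters and studied numerically for Fermi-Hubbard ladders [9] and 2D bosons [10]. They have been measured for bosons [11].

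Rigorous results for 2D fermions are more limited. Lieb's spin-reflection positivity [12] led Kubo and Kishi to an upper bound on the compressibility [13]. Very recently, Grover proved a volume-independent charge gap at strong coupling, along with activated doping and exponential decay of the Green function [14]. His method bounds signed sums from above, whereas parity order requires a lower bound on an exponentially small signed sum. To our knowledge, no such bound was known for the 2D Fermi-Hubbard model at any finite $U$. In this work we prove one that holds whenever the model has a charge gap.

We work on an $L_1\times L_2$ torus $\Lambda$ with even sides $L_i\ge4$. At the half-filling chemical potential $\mu=U/2$, the Hamiltonian on Fock space is

$$
H=\sum_b K_b+\frac U2\sum_x q_x^2,\qquad K_{xy}=-t\sum_\sigma\big(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}\big).
$$

Here $t,U>0$, the index $b$ runs over nearest-neighbor bonds, and $q_x=n_{x\uparrow}+n_{x\downarrow}-1$. The microscope detects $n_{\rm det}(x)=1-q_x^2$. For a set of sites $A$, let $Q_A=\sum_{x\in A}q_x$, and let $|\partial A|$ be the number of bonds leaving $A$. The parity of $A$ is

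$$
P_A=\prod_{x\in A}\big[2n_{\rm det}(x)-1\big]=e^{i\pi Q_A}.
$$

Let $E(Q)$ be the lowest energy at total charge $Q$. We say that the model has charge gap $\Delta>0$ if

$$
E(Q)\ge E(0)+\Delta|Q|\quad\text{for all }Q. \tag{1}
$$

The ground state is then the same throughout the Mott plateau $|\mu-U/2|<\Delta$. Below, $c$ and $C$ denote positive absolute constants, independent of the lattice size, the region and all parameters.

**Theorem 1.** *In the ground state the following hold.*

*(a) For any $U>0$, condition (1) implies that for every $A\subset\Lambda$ and every $|\theta|\le\pi$,*

$$
\langle e^{i\theta Q_A}\rangle\ \ge\ \exp\Big[-C\theta^2\,\frac{t^2}{U\Delta}\,\ln\Big(2+\frac\Delta t\Big)\,|\partial A|\Big]. \tag{2}
$$

*(b) If $U\ge20t$, then for every rectangle $A$ with sides $3\le\ell_i\le L_i-2$,*

$$
c\,\frac{t^2}{U^2}\ \le\ -\frac{\ln\langle P_A\rangle}{|\partial A|}\ \le\ C\,\frac{t^2}{U^2}\ln\frac Ut . \tag{3}
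$$

For a volume-independent gap, the normalized parity $\langle P_A\rangle^{1/|\partial A|}$ is thus bounded away from zero for regions of any size and shape. So is the fractional parity obtained by taking $\theta=\pi/\sqrt{|\partial A|}$.

This behavior separates the insulator from the free Fermi sea. For an $\ell\times\ell$ square in the infinite lattice at $U=0$, with restricted one-particle density matrix $\Gamma_A$,

$$
|\langle P_A\rangle|=\det(1-2\Gamma_A)^2\le e^{-4\,{\rm Tr}\,\Gamma_A(1-\Gamma_A)}\le e^{-c\,\ell\ln\ell}.
$$

The last step is the known logarithmic enhancement of number fluctuations [15]. The normalized parity of the Fermi sea therefore tends to zero.

A gap alone does not produce parity order. A lattice of isolated dimers at $U=0$ is gapped, yet $\langle P_A\rangle=0$ whenever $A$ cuts a dimer. The proof has to use the repulsion directly.

At positive temperature, unbound defects add a volume term.

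**Theorem 2.** *For $U\ge20t$, $k_BT\le cU$ and every $A\subset\Lambda$, the Gibbs state of $H$ satisfies*

$$
-\ln\langle P_A\rangle\le C\ln\frac Ut\,\Big[\frac{t^2}{U^2}|\partial A|+\Big(\frac{k_BT}{U}\Big)^4|\Lambda|\Big]. \tag{4}
$$

The proofs are given in the Supplemental Material. The idea is to undo the phase $e^{i\theta Q_A}$ by applying an imaginary potential on $A$ for an imaginary time $\tau$. For some $\tau$ of order $1/\Delta$, the compensated expectation is at least $e^{-O(|\partial A|)}$. Positivity allows us to remove the compensating potential, but at a cost proportional to its squared norm, which is the area of $A$.

To avoid that cost, we split the potential into length scales and weight the $k$th scale by $z^{k+1}$. For small $|z|$, the squared norm is only of the order of the perimeter. For $|z|$ up to 2, the charge gap shows that the response depends only on gradients. Hadamard's three-circles theorem combines these two estimates at $z=1$.

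In summary, we have proved that the parity data recorded in Ref. [1] define a nonlocal order of the 2D fermionic Mott insulator, and we have found its strong-coupling decay rate up to a logarithm. The result is theoretical and has three limitations. It concerns a uniform system without a trap. The constants are not optimized, so Eq. (4) gives no numerical prediction at the temperatures of Ref. [1]. Finally, below Grover's threshold $U=8(1+\sqrt2)t\approx19.3t$, a volume-independent gap remains a hypothesis.

---

# Supplemental Material

### Setup

Fix $A$, $|\theta|\le\pi$ and $\beta=1/k_BT<\infty$. Write $Z={\rm Tr}\,e^{-\beta H}$, $F=\langle e^{i\theta Q_A}\rangle$ and $P_x=1-2q_x^2$. Note that $q_x^2$ is a projector, that $\|K_b\|=2t$, and that $K_b$ anticommutes with $P_x$ at both ends of $b$.

For a function $f$ on sites, $f\cdot q=\sum_xf_xq_x$, and $\nabla f$ denotes its differences across bonds. Norms of functions are $\ell^2$ norms unless marked otherwise.

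For Hermitian $X$, define

$$
\mathcal L(X)=\ln\big({\rm Tr}\,e^{-\beta X}/Z\big).
$$

This functional is convex, unitarily invariant and decreasing in the operator order, and $\mathcal L(H)=0$. Set

$$
\Omega(v)=\mathcal L(H-vQ_\Lambda),\qquad \varepsilon=\frac{t^2}U+\frac{e^{-\beta U/4}}\beta .
$$

Particle-hole symmetry gives $\langle Q_\Lambda\rangle=0$, so $\Omega\ge0$. All lower bounds on $F$ follow from one inequality, which assumes no gap.

**Proposition.** *Let $v>0$, $0<\rho\le1/16$ and $64\pi/v\le\tau\le\beta/4$. Then $F>0$ and*

$$
-\ln F\le\frac{C\theta^2\rho^2}{U\tau}\Big[|\partial A|+\frac{\tau^4}{\beta^4}|A|\Big]+C\ln\frac1\rho\,\Big[\theta^2\varepsilon\tau|\partial A|+\Omega(v)\Big]. \tag{S1}
$$

We use two standard facts. First, let $W$ be unitary and let $X(s)$ be a piecewise continuous family of operators with Hermitian parts ${\rm Re}\,X(s)$. Then

$$
\ln\Big|Z^{-1}{\rm Tr}\,W\,\mathcal Te^{-\int_0^\beta X(s)ds}\Big|\le\frac1\beta\int_0^\beta\mathcal L\big({\rm Re}\,X(s)\big)\,ds. \tag{S2}
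$$

To see this, split each of $N$ Trotter steps into a positive and a unitary factor, apply Hölder's inequality with Schatten exponent $N$, and let $N\to\infty$.

Second, introduce the fermion doublet $d_x=(c_{x\uparrow},(-1)^{x_1+x_2}c^\dagger_{x\downarrow})^{\rm T}$. Then

$$
q_x=d_x^\dagger\sigma^zd_x,\qquad K_{xy}=-t\,(d_x^\dagger d_y+{\rm h.c.}). \tag{S3}
$$

The interaction is invariant under site-dependent SU(2) rotations of $d_x$, and $H$ is invariant under uniform ones [16].

### Gaussian Domination in the Presence of a Twist

For $0<\tau\le\beta$ and $w\in\mathbb C^\Lambda$, define

$$
\mathcal G(\tau,w)=Z^{-1}{\rm Tr}\big[e^{i\theta Q_A}e^{-(\beta-\tau)H}e^{-\tau H+w\cdot q}\big].
$$

The next lemma adapts the Gaussian domination of Kubo and Kishi [13]. The essential point is that $F$ itself appears on the right.

**Lemma 1.** *We have $F\ge0$ and $|\mathcal G(\tau,w)|^2\le F\,e^{\|w\|^2/(U\tau)}$.*

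*Proof.* Divide each of the two time intervals into $N$ Trotter steps. In a step of length $\delta$, write $e^{-\delta Uq_x^2/2}=\mathbb E\,e^{i\xi q_x}$, where $\xi$ is a centered Gaussian of variance $\delta U$. The variables are independent for different sites and steps.

At $w=0$, the Trotter approximation to $Z\mathcal G$ becomes $\mathbb E\,\Phi(\xi)$. By (S3), the trace $\Phi$ factorizes over the two components of $d$. Their hopping matrices are equal and real. Their phases, including the twist, are opposite. The two factors are therefore complex conjugates, and $\Phi\ge0$. This is the usual absence of a sign problem at half filling [12,17], and it gives $F\ge0$.

Let $\Xi_x$ be the sum of the Gaussian variables at $x$ over the interval of length $\tau$. Completing the square shows that the approximation for general $w$ is $\mathbb E[\Phi\,m_w]$, where

$$
m_w=\exp\sum_x\Big(-\frac{iw_x\Xi_x}{U\tau}+\frac{w_x^2}{2U\tau}\Big).
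$$

A direct computation gives $|m_w|^2=e^{\|w\|^2/(U\tau)}\,m_{2i\,{\rm Im}\,w}$. Apply the Cauchy–Schwarz inequality with weight $\Phi$ and let $N\to\infty$:

$$
|\mathcal G(\tau,w)|^2\le F\,e^{\|w\|^2/(U\tau)}\,\mathcal G(\tau,2i\,{\rm Im}\,w).
$$

The last factor is at most 1 by (S2). ∎

### Response to Changes of the Hopping

**Lemma 2.** *Let each $X_b$ be Hermitian, anticommute with $P_x$ at both ends of $b$, and satisfy $\|X_b\|\le Mt$. Then, with $C_M$ depending only on $M$,*

$$
\mathcal L\Big(H+\sum_bX_b\Big)\le C_M\,\beta\varepsilon\sum_b\frac{\|X_b\|}t .
$$

*Proof.* Write $\sum_bX_b=\int_0^1X^{(u)}du$, where $X^{(u)}$ is the sum of $Mt\,X_b/\|X_b\|$ over the bonds with $\|X_b\|>uMt$. Let $S=S_u$ be the set of endpoints of those bonds. Then

$$
\int_0^1|S_u|\,du\le\frac2{Mt}\sum_b\|X_b\|.
$$

By convexity, it suffices to show that $\mathcal L(H+X^{(u)})\le C_M\beta\varepsilon|S|$.

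Assign each bond that touches $S$ to an endpoint $x\in S$. Its full term $Y_b$ in $H+X^{(u)}$ has norm at most $y=(M+2)t$ and is off-diagonal with respect to the projector $q_x^2$. For a unit vector $\psi$, it follows that

$$
|\langle\psi,Y_b\psi\rangle|\le2y\,\|q_x^2\psi\|\le\frac U{16}\|q_x^2\psi\|^2+\frac{16y^2}U .
$$

Each site receives at most four bonds. With $H_{\Lambda\setminus S}$ the Hamiltonian restricted to the remaining sites, we obtain

$$
H+X^{(u)}\ge H_{\Lambda\setminus S}+\frac U4\sum_{x\in S}q_x^2-\frac{64y^2}U|S|.
$$

The partition function of the right side is $Z_{\Lambda\setminus S}\,(2+2e^{-\beta U/4})^{|S|}e^{64\beta y^2|S|/U}$. Peierls' inequality, applied to the states in which every site of $S$ is singly occupied, gives $Z\ge2^{|S|}Z_{\Lambda\setminus S}$. (Ref. [14] uses a comparison of the same kind.) Hence

$$
\mathcal L(H+X^{(u)})\le|S|\big(e^{-\beta U/4}+64\beta y^2/U\big)\le C_M\beta\varepsilon|S|.\qquad∎
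$$

Let $K_\partial$ be the sum of $K_b$ over the bonds leaving $A$. The Peierls–Bogoliubov inequality $\mathcal L(H+X)\ge-\beta\langle X\rangle$, with $X=\pm K_\partial$, now gives

$$
|\langle K_\partial\rangle|\le C\varepsilon|\partial A|. \tag{S4}
$$

### Response to a Smooth Potential

The next lemma turns incompressibility into a bound on the response to nonuniform potentials.

**Lemma 3.** *If $V$ is real and $\|V\|_\infty\le v/8$, then*

$$
\mathcal L(H-V\cdot q)\le\tfrac14\Omega(v)+C\beta\varepsilon\,\|\nabla V\|^2/v^2 .
$$

*Proof.* Write $V_x=(v/4)\sin\phi_x$ with $|\phi_x|\le\pi/6$, so that $|\nabla\phi|\le5|\nabla V|/v$. Let $r_x=d_x^\dagger\sigma^xd_x$. The two operators

$$
H_\pm=H-\frac v4\sum_x(\sin\phi_x\,q_x\pm\cos\phi_x\,r_x)
$$

are related by a uniform rotation, and their average is $H-V\cdot q$. Thus $\mathcal L(H-V\cdot q)\le\mathcal L(H_+)$.

The local rotation $d_x\to e^{i\phi_x\sigma^y/2}d_x$ maps $H_+$ to $H[\phi]-\frac v4\sum_xr_x$. Here $H[\phi]$ is $H$ with the hopping terms

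$$
K_b[\phi]=-t\big(d_x^\dagger e^{i\alpha_b\sigma^y/2}d_y+{\rm h.c.}\big),\qquad\alpha_b=\phi_y-\phi_x .
$$

The identity $\frac12(1+e^{i\alpha\sigma^y})=\cos(\alpha/2)\,e^{i\alpha\sigma^y/2}$ gives

$$
H[\phi]-\frac v4\sum_xr_x=\frac12H[2\phi]+\frac14\Big(H-v\sum_xr_x\Big)+\frac14\Big(H+\sum_bX_b\Big),
$$

where $X_b=4[1-\cos(\alpha_b/2)]K_b[\phi]$.

The operator $H[2\phi]$ is unitarily equivalent to $H$, and $H-v\sum_xr_x$ is unitarily equivalent to $H-vQ_\Lambda$. Lemma 2 applies to the third operator, since $\|X_b\|\le t\alpha_b^2\le2t$. Convexity completes the proof. ∎

### Interpolation across Length Scales

Let $64\pi/v\le\tau\le\beta/2$, and let $n\ge0$ be the largest integer with $2\cdot4^n\tau\le\beta$. Then $256^{-n}\le(8\tau/\beta)^4$.

Let $p_k$ be the average of the indicator $1_A$ over all translations $y\in\mathbb Z^2$ with $|y_1|,|y_2|<64^k$. Then $p_0=1_A$, $0\le p_k\le1$, and

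$$
\|\nabla p_k\|_\infty\le64^{-k},\qquad\|\nabla p_k\|_1\le|\partial A|,\qquad\|p_k-1_A\|_1\le64^k|\partial A| .
$$

The first bound holds because adjacent averaging squares differ by one row or column. The second holds because averaging contracts the $\ell^1$ norm. The third holds because translating by $y$ changes $1_A$ by at most $\max_i|y_i|\,|\partial A|$ in $\ell^1$.

Put $f_k=p_k-p_{k+1}$ for $k<n$ and $f_n=p_n$, so that $\sum_kf_k=1_A$. Using $\|f\|^2\le\|f\|_\infty\|f\|_1$, we find

$$
\|f_k\|_\infty\le1,\qquad\|\nabla f_k\|_\infty\le2\cdot64^{-k},\qquad\|\nabla f_k\|\le2\cdot8^{-k}|\partial A|^{1/2}, \tag{S5}
$$

$$
\|f_k\|\le9\cdot8^k|\partial A|^{1/2}\quad(k<n),\qquad\|f_n\|\le|A|^{1/2}. \tag{S6}
$$

Define

$$
w(z)=-i\theta\sum_{k=0}^nz^{k+1}f_k .
$$

Then $w(1)=-i\theta1_A$, and $z\mapsto\mathcal G(\tau,w(z))$ is entire.

*Inner circle.* For $|z|=\rho\le1/16$, Eq. (S6) gives

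$$
\|w(z)\|\le|\theta|\rho\,\big(18|\partial A|^{1/2}+16^{-n}|A|^{1/2}\big).
$$

Lemma 1 therefore yields

$$
|\mathcal G(\tau,w(z))|^2\le F\,e^{I},\qquad I=\frac{C\theta^2\rho^2}{U\tau}\Big[|\partial A|+\frac{\tau^4}{\beta^4}|A|\Big]. \tag{S7}
$$

*Outer circle.* For $|z|=2$, we have ${\rm Re}\,w=\sum_ka_kf_k$ with $|a_k|\le2^{k+1}|\theta|$. This potential may be too strong for Lemma 3. We weaken it by spreading it over a longer time, using a nonunitary gauge transformation of the type in Ref. [18].

Let $\kappa_k(s)$ rise linearly from 0 at $s=0$ to 1 at $s=\tau$, fall linearly to 0 at $s=\tau+4^k\tau$, and vanish afterwards. Set

$$
\chi(s)=-\sum_ka_k\kappa_k(s)f_k .
$$

Our choice of $n$ ensures that $\chi(0)=\chi(\beta)=0$.

The evolution in $\mathcal G$ is generated by $X(s)=H-w\cdot q/\tau$ for $s<\tau$ and by $X(s)=H$ for $s>\tau$. Because $\chi$ vanishes at both ends, the full evolution is unchanged if $X$ is replaced by

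$$
X_\chi=e^{\chi\cdot q}Xe^{-\chi\cdot q}-\dot\chi\cdot q .
$$

For $s<\tau$, the last term cancels ${\rm Re}\,w$. Consequently

$$
{\rm Re}\,X_\chi=H+\sum_b(\cosh\nabla_b\chi-1)K_b-V\cdot q,
$$

where $V=0$ for $s<\tau$ and $V=\dot\chi$ for $s>\tau$.

By (S5), $\|\nabla\chi\|_\infty\le13$ and $\|V\|_\infty\le4\pi/\tau\le v/16$. In particular, $\cosh\nabla_b\chi-1\le C(\nabla_b\chi)^2$. The operator ${\rm Re}\,X_\chi$ is the average of $H+2\sum_b(\cosh\nabla_b\chi-1)K_b$ and $H-2V\cdot q$. Convexity and Lemmas 2 and 3 give

$$
\mathcal L({\rm Re}\,X_\chi)\le C\beta\varepsilon\big(\|\nabla\chi\|^2+\|\nabla V\|^2/v^2\big)+\tfrac18\Omega(v).
$$

The triangle inequality in $L^2$ over times and bonds, together with (S5), gives

$$
\int_0^\beta\|\nabla\chi\|^2ds\le\Big(\sum_k|a_k|\,\|\nabla f_k\|\sqrt{2\cdot4^k\tau}\Big)^2\le128\,\theta^2\tau|\partial A|,
$$

$$
\int_0^\beta\|\nabla V\|^2ds\le\Big(\sum_k\frac{|a_k|\,\|\nabla f_k\|}{\sqrt{4^k\tau}}\Big)^2\le\frac{21\,\theta^2|\partial A|}\tau .
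$$

Since $1/v\le\tau$, Eq. (S2) implies

$$
|\mathcal G(\tau,w(z))|\le e^J,\qquad J=C\theta^2\varepsilon\tau|\partial A|+\Omega(v). \tag{S8}
$$

*Interpolation.* Apply Hadamard's three-circles theorem to the radii $\rho<1<2$. Equations (S7) and (S8), with $J\ge0$, give

$$
|\mathcal G(\tau,-i\theta1_A)|\le(Fe^I)^{\gamma/2}e^J,\qquad\gamma=\frac{\ln2}{\ln(2/\rho)}. \tag{S9}
$$

### Choice of the Compensation Time

**Lemma 4.** *For every $0<\tau\le\beta/2$, there is a $\tau'\in[\tau,2\tau]$ such that*

$$
|\mathcal G(\tau',-i\theta1_A)|\ge e^{-C\theta^2\varepsilon\tau|\partial A|}.
$$

*Proof.* The function

$$
g(\zeta)=Z^{-1}{\rm Tr}\big[e^{i\theta Q_A}e^{-(\beta-\zeta)H}e^{-\zeta H-i\theta Q_A}\big]
$$

is entire, and $g(0)=1$. Trotter's formula and Hölder's inequality give $|g|\le1$ for $0\le{\rm Re}\,\zeta\le\beta$. Duhamel's formula gives

$$
g'(0)=\int_0^1\big\langle H-e^{-i\theta uQ_A}He^{i\theta uQ_A}\big\rangle\,du=\langle K_\partial\rangle\int_0^1(1-\cos\theta u)\,du .
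$$

The boundary currents have zero expectation because $H$ is real in the occupation basis. By (S4), $|g'(0)|\le C\theta^2\varepsilon|\partial A|$.

Consider the half-disk $\{|\zeta|<2\tau,\ {\rm Re}\,\zeta>0\}$ with the segment $[\tau,2\tau)$ removed. The map $\zeta\mapsto3\tau\zeta/(4\tau^2-\zeta^2)$ sends it conformally onto the right half-plane with $[1,\infty)$ removed. The harmonic measure of the segment is therefore

$$
\omega(\zeta)=\frac2\pi\,{\rm Re}\arcsin\frac{3\tau\zeta}{4\tau^2-\zeta^2}.
$$

Let $m$ be the maximum of $\ln|g|$ on $[\tau,2\tau]$. Since $\ln|g|$ is subharmonic and nonpositive on the half-disk, the maximum principle gives $\ln|g(\zeta)|\le m\,\omega(\zeta)$. Divide by real $\zeta>0$ and let $\zeta\to0$. This gives

$$
m\ge-\frac{2\pi\tau}3\,|g'(0)|.\qquad∎
$$

*Proof of the Proposition.* Choose $\tau'$ by Lemma 4. It satisfies $64\pi/v\le\tau'\le\beta/2$, so (S9) applies at $\tau'$. The left side of (S9) is nonzero, which forces $F>0$. Taking logarithms,

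$$
-\ln F\le I+\frac2\gamma\big(J+C\theta^2\varepsilon\tau|\partial A|\big),
$$

with $I$ and $J$ evaluated at $\tau'$. Since $\tau\le\tau'\le2\tau$ and $1/\gamma\le C\ln(1/\rho)$, this is (S1). ∎

### Lower Bounds on the Parity

*Theorem 1(a).* In (S1), take

$$
v=\frac\Delta2,\qquad\tau=\frac{128\pi}\Delta,\qquad\rho=\frac t{16(t+\Delta)},
$$

and let $\beta\to\infty$ at fixed $\Lambda$. Condition (1) gives $\Omega(v)\to0$, and $\varepsilon\to t^2/U$. The term containing $|A|$ vanishes. Since $\rho^2\Delta/U\le t^2/(U\Delta)$, Eq. (2) follows. ∎

At strong coupling we use two results of Grover, Eqs. (2) and (9) of Ref. [14]. On the square lattice with $U>8(1+\sqrt2)t$, condition (1) holds with

$$
\Delta_G=\sqrt{(U/2-4t)^2-32t^2}.
$$

Moreover, for $|\nu|<\Delta_G$, the Gibbs state of $H-\nu Q_\Lambda$ satisfies

$$
\frac{\langle|Q_\Lambda|\rangle_\nu}{|\Lambda|}\le\frac{1+(U/2-4t)/\Delta_G}{e^{\beta(\Delta_G-|\nu|)}-1}. \tag{S10}
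$$

For $U\ge20t$ we have $U/10\le\Delta_G\le U/2$. The right inequality in (3) therefore follows from (2).

*Theorem 2.* Take $v=\Delta_G/2$, $\tau=128\pi/\Delta_G$ and $\rho=t/U$. The condition $\tau\le\beta/4$ holds for $k_BT\le cU$. By (S10),

$$
\Omega(v)=\beta\int_0^v\langle Q_\Lambda\rangle_\nu\,d\nu\le\frac{6\beta v\,|\Lambda|}{e^{\beta v}-1}\le\frac{C|\Lambda|}{(\beta U)^4}.
$$

Also $\varepsilon\tau\le C[t^2/U^2+(\beta U)^{-4}]$, $|A|\le|\Lambda|$ and $|\partial A|\le2|\Lambda|$. Substituting into (S1) gives (4). ∎

### Upper Bound on the Parity

It remains to prove the left inequality in (3). Let $U\ge20t$, and let $A$ be a rectangle as in Theorem 1(b). Write $E$ for the ground energy of $H$, and $E_{\rm cut}$ for that of

$$
H_{\rm cut}=H-K_\partial=H_A+H_{\Lambda\setminus A}.
$$

*Cutting the boundary costs energy.* Let $\langle\cdot\rangle_0$ be the zero-temperature limit of the Gibbs state of $H_{\rm cut}$. It is a product state across the cut. On each side it is particle-hole symmetric and commutes with the particle number of each spin.

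The hopping terms at a site $x$ couple it to one normalized orbital with amplitude at most $2t$, so their sum has norm at most $4t$. Compare a ground state of $H_{\rm cut}$ with the trial state in which $x$ is singly occupied and the other sites are in their own ground state. This gives $\frac U2\langle q_x^2\rangle_0\le4t$, and hence

$$
\langle P_x\rangle_0\ge1-16t/U\ge1/5 .
$$

There are $|\partial A|-8\ge|\partial A|/3$ boundary bonds $b=(x,y)$ whose endpoint $x\in A$ is not a corner. Each is disjoint from every other boundary bond. Let $D$ be the sum of the Hermitian operators $iP_xK_b$ over these bonds. Then

$$
i[D,K_\partial]=-2\sum_bP_xK_b^2 ,
$$

with the same range of summation.

The part of $K_b^2$ that conserves the particle numbers in $A$ is $t^2\sum_\sigma[n_{x\sigma}(1-n_{y\sigma})+n_{y\sigma}(1-n_{x\sigma})]$. Since $\langle n_{y\sigma}\rangle_0=1/2$, we have $\langle P_xK_b^2\rangle_0=t^2\langle P_x\rangle_0$. We also have $\langle K_\partial\rangle_0=\langle[D,H_{\rm cut}]\rangle_0=0$ and, by locality, $\|[D,[D,H]]\|\le Ct^2U|\partial A|$. For $\eta>0$, Taylor's theorem gives

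$$
E\le\langle e^{i\eta D}He^{-i\eta D}\rangle_0\le E_{\rm cut}-\Big(\frac{2\eta}{15}-C\eta^2U\Big)t^2|\partial A| .
$$

Choosing $\eta=c/U$ yields

$$
E_{\rm cut}-E\ge c\,\frac{t^2}U|\partial A| . \tag{S11}
$$

*The energy cost forces decay.* We use an exponential weight, as in Agmon estimates. Let $\psi$ be a normalized ground state of $H$, and set $\psi_\lambda=e^{\lambda K_\partial}\psi$. This vector is an eigenvector of $e^{\lambda K_\partial}He^{-\lambda K_\partial}$ with eigenvalue $E$.

The operator $K_\partial$ is a sum of commuting terms on disjoint clusters of at most three sites, and each term of $H$ meets at most two clusters. For $0\le\lambda\le1/U$, a second-order Taylor estimate therefore gives

$$
\big\|{\rm Re}\,(e^{\lambda K_\partial}He^{-\lambda K_\partial})-H\big\|\le C\lambda^2t^2U|\partial A| .
$$

Let $\langle\cdot\rangle_\lambda$ denote the expectation in the normalized state $\psi_\lambda$. Then

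$$
\frac12\frac d{d\lambda}\ln\|\psi_\lambda\|^2=\langle H\rangle_\lambda-\langle H_{\rm cut}\rangle_\lambda\le E-E_{\rm cut}+C\lambda^2t^2U|\partial A| .
$$

By (S11), the right side is at most $-c\,t^2|\partial A|/U$ for $\lambda\le\lambda_0$, where $\lambda_0U$ is a sufficiently small absolute constant.

Finally, $P_A$ anticommutes with $K_\partial$, so $P_A=e^{\lambda_0K_\partial}P_Ae^{\lambda_0K_\partial}$. Therefore

$$
\langle\psi,P_A\psi\rangle=\langle\psi_{\lambda_0},P_A\psi_{\lambda_0}\rangle\le\|\psi_{\lambda_0}\|^2\le\exp\Big(-c\,\frac{t^2}{U^2}|\partial A|\Big).
$$

This completes the proof of Theorem 1. ∎
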